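# Elliptic boundary-value problems in arbitrary isotropic Hörmander spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a necessary and sufficient condition for an elliptic boundary-value problem in a bounded smooth domain to be Fredholm in the Hilbert space $H^\varphi(\Omega)$, where $\varphi$ is an arbitrary radial Hörmander weight. The space of boundary data is determined by a geometric mean of $\varphi$. The condition holds for many spaces that cannot be obtained by interpolation between Sobolev spaces. We also find the exact condition on the right-hand side in the Lions–Magenes theorem for the extended Sobolev scale.

## Introduction

The solvability theory of an elliptic boundary-value problem rests on the Fredholm property of its operator in Sobolev spaces. Hörmander [8] replaced the order of a Sobolev space by a weight function $\varphi$. It is natural to ask for which weights the Fredholm property survives.

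Let $2q$ be the order of the equation and $m$ the largest order of the boundary conditions. Mikhailets and Murach [12, Theorems 4.1 and 4.7] proved this property for $\varphi(t)=t^s\varphi_0(t)$, where $s>2q$ and $\varphi_0$ varies slowly. Anop and Murach [3] passed to RO-varying weights with lower Matuszewska index $\sigma_0(\varphi)>2q-1/2$. Anop and Kasirenko [2] weakened this to $\sigma_0(\varphi)>m+1/2$. Anop, Denk and Murach [1] treated the remaining RO-varying weights by imposing extra smoothness on the right-hand side.

All these results are obtained by interpolation. That method cannot leave the class RO, because RO-varying weights give all the Hilbert interpolation spaces between Sobolev spaces [13]. Hörmander's class is much wider: its weights may oscillate by a power of $t$ between $t$ and $2t$.

Here we give a criterion for all radial Hörmander weights (Theorem 1) and put it in integral form (Theorem 2). We also replace the sufficient condition of [1] by a necessary and sufficient one (Theorem 3). Instead of interpolation we use an estimate of Szegő type for potentials of functions supported on one side of a curved boundary (Theorem 4).

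## 1. Statement of the problem and main results

### 1.1. The problem and the spaces

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$. Consider the problem
$$Lu=f\ \text{ in }\Omega,\qquad B_ju=g_j\ \text{ on }\Gamma,\quad j=1,\dots,q.\tag{1.1}$$
All coefficients are smooth, and $L$ is properly elliptic of order $2q$ on $\overline\Omega$. The system $B=(B_1,\dots,B_q)$ has orders $m_j\le 2q-1$ and satisfies the Lopatinskii condition. Put $m=\max m_j$. Let $N\subset C^\infty(\overline\Omega)$ and $\varkappa$ be the kernel and the index of the problem in Sobolev spaces of large order.

The problem is *regular* if the $m_j$ are distinct and $\Gamma$ is noncharacteristic for each $B_j$. We say that it is of *Neumann type* if the principal symbols of all the $B_j$ vanish on vectors tangent to $\Gamma$.

We write $\lesssim$ and $\asymp$ for one-sided and two-sided estimates up to constants. Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\varrho(t)=t$. Let $\mathcal W$ be the class of Borel functions $\varphi:[1,\infty)\to(0,\infty)$ such that, for some $l\in\mathbb N$,
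$$\varphi(t)\lesssim(1+|t-s|)^l\varphi(s),\qquad s,t\ge1.\tag{1.2}$$
The functions $\varphi(\langle\xi\rangle)$ are precisely the radial Hörmander weights. The subclass RO is defined by $\varphi(t)\asymp\varphi(s)$ for $s\le t\le2s$. For $\varphi\in\mathrm{RO}$, the index $\sigma_0(\varphi)$ is the supremum of those $\sigma$ for which $\varphi(t)/\varphi(s)\gtrsim(t/s)^\sigma$ whenever $t\ge s$.

Let $\|\cdot\|$ denote the $L_2$ norm. We use the following spaces.

- $H^\varphi(\mathbb R^n)$ has the norm $\|u\|_\varphi=\|\varphi(\langle D\rangle)u\|$.
- $H^\varphi(\Omega)$ consists of the restrictions to $\Omega$ and has the quotient norm $\|\cdot\|_{\varphi,\Omega}$.
- $H^\varphi(\Gamma)$ has the norm $\|g\|_{\varphi,\Gamma}=\|\varphi(\Lambda)g\|$, where $\Lambda=(1-\Delta_\Gamma)^{1/2}$. For $\varphi\in\mathrm{RO}$ this agrees with the definition by local charts [12, Theorem 2.21].

For $\varphi,\eta\in\mathcal W$ with $\varphi\lesssim\eta$, put
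$$\mathcal H^\varphi=\bigoplus_{j=1}^qH^{\varphi\varrho^{-m_j-1/2}}(\Gamma),\qquad D^{\varphi,\eta}=\{u\in H^\varphi(\Omega):Lu\in H^{\eta\varrho^{-2q}}(\Omega)\}.$$
The second space has the graph norm, and $C^\infty(\overline\Omega)$ is dense in it (Lemma 6). Note that $D^{\varphi,\varphi}=H^\varphi(\Omega)$.

We do not prescribe the space of boundary data.

**Definition 1.** Problem (1.1) is *Fredholm on* $D^{\varphi,\eta}$ if the mapping $u\mapsto(Lu,Bu)$, $u\in C^\infty(\overline\Omega)$, extends by continuity to a Fredholm operator
$$(L,B):D^{\varphi,\eta}\to H^{\eta\varrho^{-2q}}(\Omega)\oplus Y\tag{1.3}$$
for some Banach space $Y\hookrightarrow\mathcal D'(\Gamma)^q$ in which $C^\infty(\Gamma)^q$ is dense.

**Definition 2.** The *geometric mean* of $\varphi\in\mathcal W$ is
$$\varphi_*(s)=\exp\Big(\frac1\pi\int_{\mathbb R}\log\varphi(s\langle t\rangle)\,\frac{dt}{1+t^2}\Big).$$
We write $\varphi\in\mathrm{MRO}$ (RO-varying in the mean) if the function
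$$o_\varphi(s)=\int_{\mathbb R}\Big|\log\frac{\varphi(s\langle t\rangle)}{\varphi_*(s)}\Big|\,\frac{dt}{1+t^2}$$
is bounded.

If $\varphi\in\mathrm{RO}$, then clearly $\varphi\in\mathrm{MRO}$ and $\varphi_*\asymp\varphi$.

### 1.2. Main result: a criterion for the Fredholm property

**Theorem 1.** *Let $\varphi\in\mathcal W$. Problem (1.1) is Fredholm on $H^\varphi(\Omega)$ if and only if*
$$\|Bu\|_{\mathcal H^{\varphi_*}}\lesssim\|u\|_\varphi,\qquad u\in C_0^\infty(\mathbb R^n).\tag{1.4}$$
*In this case $\varphi\in\mathrm{MRO}$, $\varphi_*\in\mathrm{RO}$, and necessarily $Y=\mathcal H^{\varphi_*}$ with equivalent norms. The kernel is $N$ and the index is $\varkappa$.*

The criterion does not involve $L$. To make it explicit, let $\underline\varphi(t)$ and $\overline\varphi(t)$ be the infimum and supremum of $\varphi$ over $\{r\ge1:|r-t|\le\sqrt t\}$. Consider the following conditions, in which $s\ge1$ is arbitrary:
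$$\int_s^\infty\frac{r^{2m}}{\varphi^2(r)}\,dr\lesssim\frac{s^{2m+1}}{\varphi_*^2(s)},\tag{1.5}$$
$$\int_0^\infty\frac{\langle t\rangle^{2m}}{\psi^2(s\langle t\rangle)}\,dt\lesssim\frac1{\varphi_*^2(s)}.\tag{1.6}$$

**Theorem 2.** *Let problem (1.1) be regular and $\varphi\in\mathcal W$.*

(i) *Condition (1.5) is necessary for the problem to be Fredholm on $H^\varphi(\Omega)$.*

(ii) *For problems of Neumann type it is also sufficient.*

(iii) *For all other problems, (1.6) with $\psi=\underline\varphi$ is sufficient, and (1.6) with $\psi=\overline\varphi$ is necessary. Hence, if $\underline\varphi\asymp\overline\varphi$, then (1.6) with $\psi=\varphi$ is necessary and sufficient.*

Without the assumption $\underline\varphi\asymp\overline\varphi$, the answer depends on the shape of $\Gamma$ (Example 1). So (1.4) cannot be replaced in general by a condition on $\varphi$ and the orders alone.

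**Corollary 1.** *Let $\varphi\in\mathcal W$ be nondecreasing or RO-varying. A regular problem is Fredholm on $H^\varphi(\Omega)$ if and only if $\varphi\in\mathrm{RO}$ and $\sigma_0(\varphi)>m+1/2$.*

### 1.3. Solutions of arbitrarily low smoothness

**Theorem 3.** *Let $\varphi\in\mathrm{MRO}$, $\eta\in\mathcal W$ and $\varphi\lesssim\eta$.*

(i) *The equation $Lu=0$ has the same solutions in $H^\varphi(\Omega)$ and in $H^{\varphi_*}(\Omega)$.*

(ii) *Problem (1.1) is Fredholm on $D^{\varphi,\eta}$ if and only if*
$$\|Bu\|_{\mathcal H^{\varphi_*}}\lesssim\|u\|_\eta,\qquad u\in C_0^\infty(\mathbb R^n).\tag{1.7}$$
*In this case $Y=\mathcal H^{\varphi_*}$, the kernel is $N$ and the index is $\varkappa$.*

(iii) *If the problem is regular and $\eta\in\mathrm{RO}$, then (1.7) is equivalent to*
$$\sup_{s\ge1}\ \frac{\varphi_*^2(s)}{s^{2m+1}}\int_s^\infty\frac{r^{2m}}{\eta^2(r)}\,dr<\infty.\tag{1.8}$$

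## 2. Auxiliary results

Let $(e_k)$ be a real orthonormal basis of $L_2(\Gamma)$ with $\Lambda e_k=\lambda_ke_k$. Recall that $\sum\lambda_k^{-n}<\infty$. We write $\mathbf 1(\cdot)$ for spectral projectors and $\gamma$ for restriction to $\Gamma$. The letter $J$ denotes an arbitrarily large integer, on which constants may depend.

### 2.1. Spaces and weights

**Lemma 1.** *Let $\varphi\in\mathcal W$.*

(i) *A pseudodifferential operator $T$ of order $d$, on $\Gamma$ or on $\mathbb R^n$ with compactly supported kernel, is bounded from $H^{\varphi\varrho^d}$ to $H^\varphi$. The bound is uniform on bounded sets of symbols. On $\Gamma$, with $\Pi_a=\mathbf 1(a\le\Lambda<a+1)$,*
$$\|\Pi_aT\Pi_{a'}\|\lesssim (a')^d\langle a-a'\rangle^{-J}.\tag{2.1}$$

(ii) *The set $C_0^\infty(\mathbb R^n\setminus\overline\Omega)$ is dense in $\{w\in H^\varphi(\mathbb R^n):w|_\Omega=0\}$. Hence every $u\in C^\infty(\overline\Omega)$ has an extension $U\in C_0^\infty(\mathbb R^n)$ with $\|U\|_\varphi\le2\|u\|_{\varphi,\Omega}$.*

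**Proof.** All iterated commutators of $T$ with $\Lambda$ have order $d$. For $X=\Pi_aX\Pi_{a'}$ we have $\|[\Lambda,X]\|\ge(|a-a'|-2)\|X\|$. This gives (2.1). On $\mathbb R^n$ the kernel of $T$ in the Fourier representation is $O(\langle\zeta\rangle^d\langle\xi-\zeta\rangle^{-J})$. In both cases (i) follows from (1.2) and Schur's test.

For (ii), split $w$ by a partition of unity, translate the pieces near $\Gamma$ away from $\Omega$, then cut off and mollify. These approximations converge in $H^\varphi(\mathbb R^n)$. Lemma 1 is proved.

Let $P_\tau(t)=\pi^{-1}\operatorname{Im}\tau/|t-\tau|^2$ be the Poisson kernel. For $b\ge1$ put $Z_b=\{\tau:|\tau|\le b,\ \operatorname{Im}\tau\ge1/b\}$ and
$$G_\varphi(s,\tau)=\exp\int_{\mathbb R}P_\tau(t)\log\varphi(s\langle t\rangle)\,dt,\qquad\varphi_b(s)=\min_{\tau\in Z_b}G_\varphi(s,\tau).$$
Thus $\varphi_1=\varphi_*$, and $P_\tau\asymp P_i$ for $\tau\in Z_b$.

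**Lemma 2.** *Let $\varphi\in\mathcal W$ and $b\ge1$.*

(i) *We have $\varphi_b\in\mathcal W$ and $(\varphi\varrho^a)_b\asymp\varphi_b\varrho^a$. For $t\in\mathbb R$ and $\operatorname{Im}\tau>0$,*
$$G_\varphi(s,\tau)\lesssim(1+s|\tau-t|)^l\varphi(s\langle t\rangle).\tag{2.2}$$

(ii) *If $|s-s'|\le s^{3/4}$, then $\varphi_b(s)\asymp\varphi_b(s')$ and $|o_\varphi(s)-o_\varphi(s')|\lesssim1$.*

(iii) *If $\varphi\in\mathrm{MRO}$, then $1/\varphi\in\mathrm{MRO}$, $\varphi_b\asymp\varphi_*$, $\varphi_*\in\mathrm{RO}$, and*
$$\frac1s\int_s^{3s}\Big|\log\frac{\varphi(r)}{\varphi_*(s)}\Big|\,dr\lesssim1.\tag{2.3}$$

**Proof.** (i) The first two claims follow from (1.2) and $\int P_\tau(t)\log\langle t\rangle\,dt=\log|\tau+i|$. For (2.2), integrate the inequality
$$\log\varphi(s\langle t'\rangle)\le C+\log\varphi(s\langle t\rangle)+l\log|1-is(t'-t)|$$
against $P_\tau(t')\,dt'$. The last term gives $l\log|1-is(\tau-t)|$.

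(ii) In the variable $v=\log\langle t\rangle$, the measure $P_\tau\,dt$ has a density $p$ on $(0,\infty)$ with $|p^{(j)}(v)|\lesssim v^{-j-1/2}e^{-v/2}$ for $j=0,1$. Hence
$$\int(1+|v|)\,|p(v)-p(v-\delta)|\,dv\lesssim|\delta|^{1/2}$$
for bounded $\delta$. Passing from $s$ to $s'$ shifts $p$ by $\delta=O(s^{-1/4})$, while $|\log\varphi(r)|\lesssim\log2r$. So the integrals in question change by $O(s^{-1/8}\log2s)$.

(iii) The first claim is obvious, and the second follows from $P_\tau\asymp P_i$. In the variable $r=s\langle t\rangle$, the density of $P_i\,dt$ is at least $c/s$ on $[s,3s]$, which gives (2.3). Using (2.3) on $[2s,3s]$ for both $s$ and $s'\in[s,2s]$, we get $\varphi_*(s')\asymp\varphi_*(s)$. Lemma 2 is proved.

### 2.2. Two estimates near the boundary

Put $\mu_k=\lambda_k-\lambda_k^{3/4}$.

**Lemma 3.** *If $\langle\xi\rangle\le\mu_k$, then*
$$\Big|\int_\Gamma e^{ix\cdot\xi}\,a\,e_k\,dx\Big|\lesssim\lambda_k^{-J/2}\|a\|_{C^{2J}(\Gamma)}.$$

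**Proof.** On $\Gamma$ we have $e^{-ix\cdot\xi}(\Lambda^2-\lambda_k^2)e^{ix\cdot\xi}=-p+T$. Here $p=\lambda_k^2-1-|\xi_{\rm tan}|^2\ge\lambda_k^{7/4}$, and $T+\Delta_\Gamma$ is a first-order operator whose coefficients are $O(\lambda_k)$ in $C^\infty$. Therefore the integral is unchanged when $a$ is replaced by $T(a/p)$.

Put $|a|_j=\max_{|\alpha|\le j}\lambda_k^{-|\alpha|/4}\sup|\partial^\alpha a|$. Then $|1/p|_j\lesssim\lambda_k^{-7/4}$ and $|Ta|_j\lesssim\lambda_k^{5/4}|a|_{j+2}$. So each replacement gains $\lambda_k^{-1/2}$. Lemma 3 is proved.

Near $\Gamma$ we use the coordinates $(x,y)\mapsto x+y\nu(x)$, where $x\in\Gamma$, $|y|\le2\varepsilon$, and $\nu$ is either the inner or the outer unit normal. The volume element is $\kappa^2dx\,dy$, with $\kappa=1$ on $\Gamma$, and
$$\kappa(1-\Delta)\kappa^{-1}=-\partial_y^2+A(y).$$
Here $A(y)$ is a smooth family of real symmetric second-order differential operators on $\Gamma$, and $A(0)-\Lambda^2$ has order zero. A prime denotes $\partial_y$.

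We use three standard facts about semiclassical operators on $\Gamma$; see [18, Chapter 14] and [9, Section 18.6].

- For $F\in C_0^\infty$, the operator $F(h^2\Lambda^2)$ has principal symbol $F(|\xi|^2)$. Microlocally it equals the identity, or zero, where $F$ is locally $1$, or $0$.
- The usual composition formula holds.
- A symmetric matrix operator of order zero with nonnegative principal symbol is bounded below by $-Ch$ (the sharp Gårding inequality).

In each of these, a remainder of a given order in $h$ is bounded polynomially in finitely many seminorms of the symbols.

**Lemma 4.** *There is $c_0>0$, and for every $J$ there is $M$, with the following property. Let $s\ge1$, $z=\pm s+i$, $0<\theta\le1$ and $0\le y_1\le c_0\theta$. If $u$ is smooth, $u''=(A(y)-z^2)u$ on $[0,y_1]$, and $U=(u,s^{-1}u')$, then*
$$\big\|\mathbf 1\big(\Lambda^2\le(1-\theta)s^2\big)u(0)\big\|\lesssim\theta^{-M}\Big(\|U(y_1)\|+s^{-J}\sup_{[0,y_1]}\|U\|\Big).$$

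**Proof.** Put $h=1/s$. We may assume $\theta\ge C_0h$ with $C_0$ large, since otherwise the estimate is trivial. Put $P=1-h^2A(y)$ and $v=hu'$. Then $hv'=-(P+h\beta)u$ with $|\beta|\le3$. Let $p$ be the principal symbol of $P$, and let $p_0=p|_{y=0}$.

Take a smooth nondecreasing $\chi$ equal to $0$ near $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put
$$X(y)=\chi\Big(\frac{1-h^2\Lambda^2+y}{\theta}\Big),\qquad E=\|Xv\|^2+(PXu,Xu).$$
For $w$ in the range of $X$ we have $(Pw,w)\ge(\theta/2-Cy-Ch^2)\|w\|^2$. Thus, for small $c_0$,
$$\theta\|XU\|^2\lesssim E\lesssim\|XU\|^2.$$
Differentiation gives $E'=\mathcal Q+(P'Xu,Xu)-2\operatorname{Re}(\beta Xu,Xv)$, where
$$\mathcal Q=2\operatorname{Re}\big[(X'v,Xv)+(PXu,X'u)+h^{-1}([P,X]u,Xv)\big].$$
The terms of $E'$ other than $\mathcal Q$ are $O(\theta^{-1}E)$.

As a quadratic form in $U$, $\mathcal Q$ has principal symbol
$$\frac1\theta\,(\chi\dot\chi)\Big(\frac{p_0+y}\theta\Big)\begin{pmatrix}2p&i\{p,p_0\}\\-i\{p,p_0\}&2\end{pmatrix},$$
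where $\dot\chi$ is the derivative of $\chi$. On its support $p\ge\theta/4$ and $\{p,p_0\}=O(y)$, so this symbol is nonnegative. All symbol seminorms are bounded by powers of $1/\theta$.

Let $\widetilde X$ be built in the same way from a cutoff equal to $1$ near $\operatorname{supp}\chi$. Replacing $U$ by $\widetilde XU$ changes $\mathcal Q$ by $O(\theta^{-M}h^{2J}\|U\|^2)$. The sharp Gårding inequality therefore yields
$$E'\ge-C\theta^{-1}E-C\theta^{-M}\big(h\|\widetilde XU\|^2+h^{2J}\|U\|^2\big).$$
Since $y_1\le c_0\theta$, Gronwall's inequality gives, with a larger $M$,
$$\sup\|XU\|^2\lesssim\theta^{-M}\big(\|U(y_1)\|^2+h\sup\|\widetilde XU\|^2+h^{2J}\sup\|U\|^2\big).$$
Iterate this $2J$ times with nested cutoffs, and note that $X(0)=1$ where $\Lambda^2\le(1-\theta)s^2$. Lemma 4 is proved.

## 3. Potentials of functions supported on one side of the boundary

Extend the coefficients of $L$ and $B_j$ to functions in $C_0^\infty(\mathbb R^n)$. Let $Q$ be a parametrix of $L$ near $\overline\Omega$, with compactly supported kernel. The following estimate holds for every weight.

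**Theorem 4.** *Let $\psi\in\mathcal W$. Let $T=P_1QP_2$ or $T=P_1Q^*P_2$, where $P_1,P_2$ are differential operators, and let $T$ have order $d$. Then there is $b\ge1$ such that*
$$\|\gamma Tf\|_{\psi_b\varrho^{-d-1/2},\Gamma}\lesssim\|f\|_\psi$$
*for all $f\in C_0^\infty(\mathbb R^n)$ that vanish either on $\Omega$ or on $\mathbb R^n\setminus\Omega$.*

**Proof.** *Step 1: reductions.* By pseudolocality and Lemma 1, we may assume that $f$ is supported in a small neighbourhood of a point of $\Gamma$. We orient $\nu$ so that $f=0$ for $y\le0$.

Take a narrow cone around $\nu$ and a smooth function $\omega$ on the unit sphere, supported in this cone, with integral $1$. Cutting off the kernels $\omega(x/|x|)x_j|x|^{-n}$ near the origin, we obtain an identity $\delta=k_0+\sum_j\partial_jk_j$. The $k_j$ are supported in a small truncated cone, and $|\widehat k_j(\xi)|\lesssim\langle\xi\rangle^{-1}$.

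Hence $f=f_0+\sum\partial_jf_j$, where the functions $f_j=k_j*f$ vanish for $y\le0$ and $\|f_j\|_{\psi\varrho}\lesssim\|f\|_\psi$. So the theorem for $\psi\varrho$ and all $T$ implies the theorem for $\psi$. We may therefore assume
$$1\lesssim\psi\lesssim\varrho^l,$$
where $l$ also serves in (1.2). In particular $\|f\|\lesssim\|f\|_\psi$.

*Step 2: the resolvent near the spectrum.* For $s\ge1$ and $z=\pm s+i$ put
$$u_z=(1-\Delta-z^2)^{-1}f,\qquad a(s)=\big\|(1+|\langle D\rangle-s|)^{-l-1}f\big\|.$$
By (1.2), $\int_1^\infty\psi^2a^2\,ds\lesssim\|f\|^2_\psi$. We have
$$-izu_z=\int_0^\infty e^{izt}\cos(t\langle D\rangle)f\,dt.$$
By finite speed of propagation, on $\{y<-\delta\}$ we may insert the factor $\chi(t/\delta)$ into this integral, with $\chi$ as in Lemma 4. The Fourier transform of $\chi(t/\delta)e^{-t}$ at $\sigma$ is $O(\delta^{-l-2}\langle\sigma\rangle^{-l-2})$. Consequently
$$s\|u_z\|_{L_2(y<-\delta)}+\|\nabla u_z\|_{L_2(y<-\delta)}\lesssim\delta^{-l-2}a(s).$$

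Apply Lemma 4 to $\kappa u_z$ on the side $y\le0$, and average over $y_1\in[c_0\theta/2,c_0\theta]$. Since $\sup\|U\|\lesssim\|u_z\|_{H^2}\lesssim s\|f\|$, we get
$$s\big\|\mathbf 1\big(\Lambda^2\le(1-\theta)s^2\big)\gamma u_z\big\|\lesssim\theta^{-M}\big(a(s)+s^{-l-1}\|f\|\big).$$
Summation over dyadic $\theta$ gives, with a larger $M$,
$$\sum_\pm\sum_k\int_{\lambda_k}^\infty\Big(1-\frac{\lambda_k^2}{s^2}\Big)^Ms^2\psi^2(s)\,|(\gamma u_{\pm s+i},e_k)|^2\,ds\lesssim\|f\|_\psi^2.\tag{3.1}$$

*Step 3: outer functions.* Put $\zeta=\lambda_k^2(1+\tau^2)$ and
$$R_k(\tau)=\mathbf 1(\langle D\rangle>\mu_k)(1-\Delta-\zeta)^{-1},\qquad F_k(\tau)=(\gamma R_k(\tau)f,e_k).$$
We claim that for each $b$ there is $k_0$ with
$$\sum_{k\ge k_0}\lambda_k^3\,\psi_b^2(\lambda_k)\sup_{Z_b}|F_k|^2\lesssim\|f\|_\psi^2.\tag{3.2}$$

Let $\mathcal D_k$ be the set of $\tau$ with $\operatorname{Im}\tau>0$ for which $\zeta$ lies outside
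$$\{z^2:\operatorname{Re}z\ge\mu_k-1,\ |\operatorname{Im}z|\le1\}.$$
For large $k$, the function $F_k$ is holomorphic near $\overline{\mathcal D_k}$. There $\|R_k\|\le1$ and
$$|F_k|\lesssim\|R_kf\|_{H^2}\lesssim\lambda_k^2|\tau+i|^2\|f\|.$$
Let $O_k$ be holomorphic in the upper half-plane with $|O_k(\tau)|=G_\psi(\lambda_k,\tau)$. Then $|O_k|\lesssim\lambda_k^l|\tau+i|^l$.

The boundary of $\mathcal D_k$ consists of a middle arc and two infinite arcs. The middle arc has bounded length and lies in $|\tau|\lesssim\lambda_k^{-1/8}$. The infinite arcs are given by $\zeta=(\pm s+i)^2$ with $s\ge\lambda_k+\lambda_k^{3/4}$.

On the infinite arcs write $s=\lambda_k\langle t\rangle$, so that $t\ge\lambda_k^{-1/8}$ and $|\tau^2-t^2|\le3\langle t\rangle/\lambda_k$. It follows that
$$|\tau\mp t|\lesssim\frac{\langle t\rangle}{\lambda_kt},\qquad|\tau|\asymp t,\qquad|d\tau|\asymp\frac{\langle t\rangle}{t}\,\frac{ds}{\lambda_k}.$$
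By (2.2), $|O_k|\lesssim(\langle t\rangle/t)^l\psi(s)$ on these arcs. By Lemma 3, we also have there
$$F_k=(\gamma u_{\pm s+i},e_k)+O(\lambda_k^{-J}\|f\|).$$

For large $k$, the set $Z_b$ lies in $\mathcal D_k$ at distance at least $1/(2b)$ from its boundary. Apply Cauchy's formula in $\mathcal D_k$ to $\tau^p(\tau+i)^{-2p}O_kF_k$, where $p$ is a large integer. The middle arc contributes $O(\lambda_k^{l+2-p/8}\|f\|)$. Hence
$$\psi_b(\lambda_k)\sup_{Z_b}|F_k|\lesssim\frac1{\lambda_k}\sum_\pm\int_{\lambda_k}^\infty\Big(\frac t{\langle t\rangle}\Big)^{p-l-1}\psi(s)\,|(\gamma u_{\pm s+i},e_k)|\,ds+\lambda_k^{-J}\|f\|.$$
Since $t^2/\langle t\rangle^2=1-\lambda_k^2/s^2$, the Cauchy–Schwarz inequality and (3.1) give (3.2).

*Step 4: comparison with the Laplace transform.* Put
$$\Phi(\sigma)=\int_0^\infty e^{i\sigma y}(\kappa f)(\cdot,y)\,dy,\qquad\operatorname{Im}\sigma\ge0.$$
This function is holomorphic, rapidly decreasing, and satisfies $\|\Phi(\sigma)\|\lesssim\|f\|$. We claim that for $\sigma\in\lambda_kZ_b$ and large $k$,
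$$\Big(\Phi(\sigma)+\sum\sigma^{-p}S\,\Phi^{(j)}(\sigma),\,e_k\Big)=-2i\sigma F_k(\sigma/\lambda_k)+O(\lambda_k^{1-J}\|f\|).\tag{3.3}$$
The sum is finite and independent of $k$, $b$ and $f$. Each $S$ is a differential operator on $\Gamma$ with $\operatorname{ord}S-p-j\le-1$.

To prove this, consider finite sums $E$ of terms $\mathbf 1_{\pm y>0}\,e^{i\sigma|y|}y^j\sigma^{-p}S$. Assign to such a term the degree $\operatorname{ord}S-p-j$. With $\zeta=\lambda_k^2+\sigma^2$ we have
$$(-\partial_y^2+A(y)-\zeta)(Ee_k)=\big((-\partial_y^2-\sigma^2)E+[\Lambda^2,E]+(A(y)-\Lambda^2)E\big)e_k.$$
Let $\mathcal SE$ denote the last two terms in the bracket, with $A(y)$ replaced by its Taylor polynomial of order $J$.

The operation $\mathcal S$ raises the degree by at most $1$. Convolution with the fundamental solution $\frac i{2\sigma}e^{i\sigma|y|}$ of $-\partial_y^2-\sigma^2$ preserves our class of sums and lowers the degree by $2$. So the sums
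$$E_0=e^{i\sigma|y|},\qquad E_{j+1}=-\tfrac i{2\sigma}E_0*\mathcal SE_j$$
satisfy $\deg E_j\le-j$.

Put $v_k=\chi_0(y)\sum_{j\le J}E_je_k$, where the cutoff $\chi_0$ equals $1$ near $\Gamma\cup\operatorname{supp}f$. Since $\operatorname{Im}\sigma\asymp|\sigma|\asymp\lambda_k$,
$$(-\partial_y^2+A(y)-\zeta)v_k=-2i\sigma\,e_k\otimes\delta(y)+O_{L_2}(\lambda_k^{1-J}).$$
Integrate this identity against $\kappa R_kf$. With $f^\flat=\mathbf 1(\langle D\rangle\le\mu_k)f$ we obtain
$$\iint\kappa(f-f^\flat)v_k\,dx\,dy=-2i\sigma F_k+O(\lambda_k^{1-J}\|f\|).$$

The term containing $f$ is the left-hand side of (3.3). The term containing $f^\flat$ is $O(\lambda_k^{-J}\|f\|)$. Indeed, expand $f^\flat$ in plane waves, transpose each $S$, and apply Lemma 3. The resulting amplitudes have $C^r$ norms $O(\lambda_k^{\operatorname{ord}S}(1+\lambda_k|y|)^r)$ for every $r$, and $e^{i\sigma|y|}$ absorbs the last factor. This proves (3.3).

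*Step 5: removal of lower-order terms.* For dyadic $\lambda\ge1$ put $\Pi_{\lambda,b}=\mathbf 1(\lambda/b\le\Lambda\le b\lambda)$. Fix $b_0\ge2$, and let $b_1=2^lb_0$ and $\alpha=\psi_{b_1^2}$. Define
$$N_b(\lambda)=\sup_{\sigma\in\lambda Z_b}\|\Pi_{\lambda,b}\Phi(\sigma)\|_{\alpha,\Gamma},$$
$$\epsilon(\lambda)^2=\sum_{\lambda/b_1\le\lambda_k\le b_1\lambda}\lambda_k^2\,\alpha^2(\lambda_k)\sup_{Z_{b_1^2}}|F_k|^2.$$

In (3.3), estimate $\Phi^{(j)}$ by Cauchy's inequalities on discs of radius $\lambda/(2b)$, and estimate $S$ by Lemma 1. By (2.1), $\|\Pi_{\lambda,b}S(1-\Pi_{\lambda,2b})\|\lesssim\lambda^{-J}$. Thus, for $b\le b_1$ and large $\lambda$,
$$N_b(\lambda)\lesssim\epsilon(\lambda)+\lambda^{-1}N_{2b}(\lambda)+\lambda^{-1}\|f\|.$$
Iterate $l+1$ times, starting from $b_0$, and use the trivial bound $N_b(\lambda)\lesssim\lambda^l\|f\|$. This bound also covers the finitely many small $\lambda$. By (3.2),
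$$\sum_\lambda\lambda\,N_{b_0}^2(\lambda)\lesssim\|f\|_\psi^2.\tag{3.4}$$

*Step 6: the operator $T$.* In local coordinates $(x,y)$ let $t$ be the symbol of $T\kappa^{-1}$. Up to a smoothing term,
$$\gamma Tf(x)=(2\pi)^{-n}\iint e^{ix\cdot\xi'}\,t(x,0,\xi',-\sigma)\,\widehat\Phi(\xi',\sigma)\,d\sigma\,d\xi'.$$
Modulo a symbol of arbitrarily low order, $t$ is, for $|\xi'|+|\sigma|\ge1$, a finite sum of homogeneous rational functions. Their denominators are powers of the principal symbol of $L$ or $L^*$. By ellipticity, their poles in the upper half-plane lie in $|\xi'|Z_c$ for a fixed $c$.

Decompose the integral dyadically in $\xi'$. For the piece with bounded $|\xi'|$, deform two rays $|\sigma|\ge R$ into an upper semicircle. This piece, like the low-order remainder, is bounded in $H^J(\Gamma)$ by $C\|f\|$.

For $|\xi'|\asymp\lambda$, deform the real axis into $\lambda\mathcal C$, where $\mathcal C$ is a fixed closed contour in the upper half-plane. The corresponding piece is
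$$\lambda^{d+1}\int_{\mathcal C}T_{\lambda,\tau}\,\Phi(\lambda\tau)\,d\tau.$$
The symbols of $T_{\lambda,\tau}$ have the form $a_{\lambda,\tau}(x,\xi'/\lambda)$. The functions $a_{\lambda,\tau}$ are bounded in $C^\infty$ and supported in a fixed annulus in the second variable.

Choose $b_0$ large. Then $\mathcal C\subset Z_{b_0}$, and $T_{\lambda,\tau}-\Pi_{\lambda,b_0}T_{\lambda,\tau}\Pi_{\lambda,b_0}$ has norm $O(\lambda^{-J})$ from $L_2(\Gamma)$ to $H^J(\Gamma)$. The ranges of the $\Pi_{\lambda,b_0}$ overlap boundedly. Lemma 1 and (3.4) now give
$$\|\gamma Tf\|^2_{\alpha\varrho^{-d-1/2},\Gamma}\lesssim\sum_\lambda\lambda N_{b_0}^2(\lambda)+\|f\|^2\lesssim\|f\|_\psi^2.$$
Theorem 4 is proved.

## 4. Proof of the main result

We use the following classical facts; see [14], [9, Section 20.1] and [12, Section 4.1].

**Proposition 1.** (i) *For large $s$, the operator $(L,B):H^s(\Omega)\to H^{s-2q}(\Omega)\oplus\mathcal H^{\varrho^s}$ is Fredholm with kernel $N$. Moreover,*
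$$C^\infty(\overline\Omega)\times C^\infty(\Gamma)^q=(L,B)C^\infty(\overline\Omega)\dotplus N',\qquad\dim N'=\dim N-\varkappa.$$

(ii) *There is an operator*
$$Kg=\Big(Q\sum_{r=0}^{2q-1}\sum_{j=1}^q(\partial_\nu^r)^*\gamma^*T_{rj}g_j\Big)\Big|_\Omega,$$
*where $T_{rj}$ is pseudodifferential on $\Gamma$ of order $2q-1-r-m_j$, such that $LK$ and $BK-I$ are smoothing. It maps $C^\infty(\Gamma)^q$ into $C^\infty(\overline\Omega)$.*

The proof needs two more lemmas.

**Lemma 5.** *Let $\varphi\in\mathcal W$ and $b\ge1$. If $\|Bu\|_{\mathcal H^{\varphi_b}}\lesssim\|u\|_\varphi$ on $C_0^\infty(\mathbb R^n)$, then $\varphi\in\mathrm{MRO}$.*

**Proof.** Fix $j$, a point of $\Gamma$ and a unit tangent vector $\xi_0$ there. Choose Cartesian coordinates in which $\Gamma$ is the graph $x_n=F(x')=O(|x'|^2)$ near this point. Let $\beta(t)$ be the principal symbol of $B_j$ at this point, evaluated at $(\xi_0,t)$. By the Lopatinskii condition, $\beta$ is a nonzero polynomial.

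Take $a\ge0$ in $C_0^\infty(|x'|<1)$ with integral $1$. For large $\lambda$ and $\lambda^{1/2}\le H\le\lambda^{2/3}$ put
$$g=H^{(n-1)/2}a(Hx')e^{i\lambda\xi_0\cdot x'}.$$
Differentiation gives $\|(\Lambda^2-\lambda^2)^Jg\|\lesssim\lambda^{5J/3}$. So the part of $g$ with $|\Lambda-\lambda|>\lambda^{3/4}$ is $O(\lambda^{-\infty})$ in every Sobolev norm. By the hypothesis, Lemma 2(ii) and duality,
$$\int|(B_je^{ix\cdot\xi},g)_\Gamma|^2\,\varphi^{-2}(\langle\xi\rangle)\,d\xi\lesssim\lambda^{2m_j+1}\varphi_b^{-2}(\lambda).$$

For $|\xi'-\lambda\xi_0|\le H$ and $\xi_n=\langle\xi'\rangle t$, rescaling $x'$ gives
$$|(B_je^{ix\cdot\xi},g)_\Gamma|\ge H^{(1-n)/2}\lambda^{m_j}\big(\tfrac12|\beta(t)|-C\lambda H^{-2}\langle t\rangle^{m_j+1}\big).$$
Hence, for any Borel set $E$ on which $|\beta(t)|\ge4C\lambda H^{-2}\langle t\rangle^{m_j+1}$,
$$H^{1-n}\int_{|\xi'-\lambda\xi_0|\le H}\int_E\frac{|\beta(t)|^2}{\varphi^2(\langle\xi'\rangle\langle t\rangle)}\,dt\,d\xi'\lesssim\varphi_b^{-2}(\lambda).\tag{4.1}$$

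Take $H=\lambda^{2/3}$, $\epsilon=1/(4m_j+8)$ and $E=\{|t|\le\lambda^\epsilon,\ |\beta(t)|\ge\lambda^{-\epsilon}\}$. Then there is $s$ with $|s-\lambda|\le2\lambda^{2/3}$ and
$$\int_E|\beta(t)|^2\varphi^{-2}(s\langle t\rangle)\,dt\lesssim\varphi_b^{-2}(s).\tag{4.2}$$

Put $w(t)=\log\big(\varphi_b(s)/\varphi(s\langle t\rangle)\big)$. By the definition of $\varphi_b$, we have $\int wP_\tau\,dt=0$ for some $\tau\in Z_b$. The elementary inequality
$$w_+\le|\beta|^2e^{2w}+\log_+(1/|\beta|)\tag{4.3}$$
and (4.2) bound $\int_Ew_+P_\tau\,dt$. The complement of $E$ has Poisson measure $O(\lambda^{-\epsilon'})$ for some $\epsilon'>0$, and $|w|\lesssim\log(\lambda\langle t\rangle)$. Therefore
$$\int|w|P_\tau\,dt=2\int w_+P_\tau\,dt\lesssim1.$$
Since $P_\tau\asymp P_i$, this bounds $o_\varphi(s)$. By Lemma 2(ii) it also bounds $o_\varphi(\lambda)$. Lemma 5 is proved.

**Lemma 6.** *Let $\varphi,\eta\in\mathcal W$ and $\varphi\lesssim\eta$. Then $C^\infty(\overline\Omega)$ is dense in $D^{\varphi,\eta}$. There is $b$, independent of $\eta$, such that every $u\in C^\infty(\overline\Omega)$ is a sum $v+h$ of functions in $C^\infty(\overline\Omega)$ with*
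$$\|v\|_{\eta,\Omega}+\|Bh\|_{\mathcal H^{\varphi_b}}\lesssim\|u\|_{D^{\varphi,\eta}}.\tag{4.4}$$

**Proof.** Let $U\in H^\varphi(\mathbb R^n)$ and $F\in H^{\eta\varrho^{-2q}}(\mathbb R^n)$ extend $u\in D^{\varphi,\eta}$ and $Lu$. Then $f=LU-F$ belongs to $H^{\varphi\varrho^{-2q}}(\mathbb R^n)$ and vanishes on $\Omega$. In $\Omega$,
$$u=v+h,\qquad v=QF+(I-QL)U,\qquad h=Qf.$$
Here $v\in H^\eta(\Omega)$, since $I-QL$ is smoothing near $\overline\Omega$. Approximate $v$ in $H^\eta(\Omega)$ by smooth functions, and approximate $f$ by Lemma 1(ii). Since $Lh=(LQ-I)f$ in $\Omega$, this proves the density.

For smooth $u$, choose $U$ and $F$ by Lemma 1(ii). Then (4.4) follows from Theorem 4 with $\psi=\varphi\varrho^{-2q}$ and $T=B_jQ$. Lemma 6 is proved.

Taking $\eta=\varrho^s$ with $s$ large and using the ordinary trace theorem, we obtain a bounded operator
$$B:D^{\varphi,\varrho^s}\to\mathcal H^{\varphi_b}.\tag{4.5}$$
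By density, it agrees with any continuous extension of $B$ to a larger space $D^{\varphi,\eta}$.

**Proof of Theorems 1 and 3(i), (ii).** *The Poisson operator.* Let $\varphi\in\mathrm{MRO}$. For $f\in C_0^\infty(\Omega)$,
$$(Kg,f)_\Omega=\sum_{r,j}(T_{rj}g_j,\gamma\partial_\nu^rQ^*f)_\Gamma.$$
Apply Theorem 4 with $\psi=1/\varphi$, together with Lemmas 1(i) and 2(iii). This gives $|(Kg,f)_\Omega|\lesssim\|g\|_{\mathcal H^{\varphi_*}}\|f\|_{1/\varphi}$. By the Hahn–Banach theorem, $Kg\in H^\varphi(\Omega)$ with the corresponding bound. Since $LK$ is smoothing,
$$K:\mathcal H^{\varphi_*}\to D^{\varphi,\eta}\ \text{ is bounded for every }\eta\gtrsim\varphi.\tag{4.6}$$

Next we show that
$$u\in H^\varphi(\Omega),\ \ Lu\in C^\infty(\overline\Omega)\quad\Longrightarrow\quad u-KBu\in C^\infty(\overline\Omega).\tag{4.7}$$
Take smooth $u_k\to u$ in $D^{\varphi,\varrho^s}$, with $s$ large, and put $w_k=u_k-KBu_k$. By (4.5) and (4.6), $w_k\to u-KBu$ in $H^\varphi(\Omega)$. The sequence
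$$(L,B)w_k=\big(Lu_k-LKBu_k,\ (I-BK)Bu_k\big)$$
converges in $H^{s-2q}(\Omega)\oplus\mathcal H^{\varrho^s}$. By Proposition 1(i), $w_k$ converges in $H^s(\Omega)$ modulo the finite-dimensional space $N$. So $u-KBu\in H^s(\Omega)$ for all large $s$, which is (4.7).

Applying (4.5)–(4.7) to both $\varphi$ and $\varphi_*$ proves Theorem 3(i).

*Sufficiency.* Assume (1.7). In the setting of Theorem 1, Lemma 5 with $b=1$ gives $\varphi\in\mathrm{MRO}$. By (4.4) and Lemma 1(ii), the operator (1.3) is bounded for $Y=\mathcal H^{\varphi_*}$.

Given $(f,g)$ in the target space, extend $f$ to $F\in H^{\eta\varrho^{-2q}}(\mathbb R^n)$ and put
$$v=(QF)|_\Omega,\qquad u=v+K(g-Bv).$$
Then $u\in D^{\varphi,\eta}$, and $(L,B)u-(f,g)$ is smooth. So the range and $N'$ together span the target space. By (4.7), every solution with smooth data is smooth. Hence the kernel is $N$ and the range meets $N'$ trivially. The operator is therefore Fredholm with index $\varkappa$.

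*Necessity.* Let (1.3) be Fredholm. The space $Y_0$ of those $g$ for which $(0,g)$ lies in the range is closed and has finite codimension in $Y$. Each $g\in Y_0$ equals $Bh$ for some $h$ with $Lh=0$ and $\|h\|_{\varphi,\Omega}\lesssim\|g\|_Y$. By (4.5), $Y_0\hookrightarrow\mathcal H^{\varphi_b}$.

By density, $Y_0$ has a finite-dimensional complement consisting of smooth vectors. Hence $Y\hookrightarrow\mathcal H^{\varphi_b}$, and so $\|Bu\|_{\mathcal H^{\varphi_b}}\lesssim\|u\|_\eta$. If $\eta=\varphi$, Lemma 5 gives $\varphi\in\mathrm{MRO}$. In both theorems we therefore have $\varphi_b\asymp\varphi_*\in\mathrm{RO}$, and (1.7) follows.

Finally, every $g\in\mathcal H^{\varphi_*}$ differs from $BKg\in Y$ by a smooth vector. Thus $Y=\mathcal H^{\varphi_*}$, and the norms are equivalent by the open mapping theorem. Theorems 1 and 3(i), (ii) are proved.

## 5. Proofs of the integral conditions

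**Lemma 7.** *Condition (1.5) implies $\varphi\in\mathrm{MRO}$ and $\sigma_0(\varphi_*)>m+1/2$. For a regular problem, (1.4) implies (1.5).*

**Proof.** Condition (1.5) gives (4.2) for all $s$, with $b=1$, $E=\mathbb R$ and $|\beta|^2=|t|/\langle t\rangle$. Then (4.3) shows as before that $\varphi\in\mathrm{MRO}$. Under (1.4) this inclusion is already known. Put
$$a_i=2^{i(2m+1)}\varphi_*^{-2}(2^i),\qquad I_i=\int_{2^i}^{2^{i+1}}r^{2m}\varphi^{-2}(r)\,dr.$$
By (2.3) and Jensen's inequality, $a_i\lesssim I_i$. Also $a_{i+1}\asymp a_i$.

Under (1.4), use (4.2) with $m_j=m$. The polynomial $\beta$ now has degree $m$, so
$$\int_{C\lambda}^{\lambda^{1+\epsilon}/2}r^{2m}\varphi^{-2}(r)\,dr\lesssim\lambda^{2m+1}\varphi_*^{-2}(\lambda).$$
Under either hypothesis we conclude that $I_i\asymp a_i$. We also conclude that $\sum_{k=i}^{i+J}a_k\le C_1a_i$ for $i\ge i(J)$, with $C_1>1$ independent of $J$.

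The successive tails of this sum decrease at least by the factor $1-1/C_1$. Hence $a_{i+J}\le C_1(1-1/C_1)^Ja_i\le a_i/2$ for a suitable fixed $J$ and all large $i$. This geometric decay gives both $\sigma_0(\varphi_*)>m+1/2$ and (1.5). Lemma 7 is proved.

The next estimate is known [6, 15]. We include a short proof.

**Lemma 8.** *If $\widehat u$ is supported in $s\le\langle\xi\rangle\le s+1$, then $\|\gamma\partial_\nu u\|\lesssim s\|u\|$.*

**Proof.** Let $\|u\|=1$ and $w=\kappa u$. Then $w''+(s^2-A)w=F$ with $\|F\|_{L_2}\lesssim s$. For $E(y)=\|w'\|^2+((s^2-A)w,w)$ we have
$$E'=2\operatorname{Re}(F,w')-(A'w,w),\qquad2\|w'\|^2=E+\tfrac12(\|w\|^2)''-\operatorname{Re}(F,w).\tag{5.1}$$
Since $\int(|E|+|E'|)\,dy\lesssim s^2$, we have $|E|\lesssim s^2$. Put $\delta=\varepsilon s^{-2/3}$. Integrating the second identity against a cutoff of width $\delta$ gives $\int_{|y|\le\delta}\|w'\|^2dy\lesssim s^{4/3}$.

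The function $w_1(y)=w(y)-w(-y)$ satisfies the same equation with the constant operator $A(0)$. Its right-hand side has norm $O(s^{4/3})$ in $L_2(|y|\le\delta)$. Apply (5.1) to $w_1$ and its energy $E_1$. The first identity shows that the variation of $E_1$ on $[-\delta,\delta]$ is $O(s^2)$. The second shows that a smooth average of $E_1$ over this interval is $O(s^2)$.

Thus $4\|w'(0)\|^2=E_1(0)\lesssim s^2$. Since $\|\gamma u\|\lesssim s$, Lemma 8 is proved.

**Proof of Theorem 2.** Assertion (i) follows from Theorem 1 and Lemma 7.

*Reduction of sufficiency.* Condition (1.6) with $\psi=\underline\varphi$ implies (1.5), so we may assume (1.5). It suffices to prove
$$\|B_ju\|\lesssim\lambda^{m_j+1/2}\varphi_*^{-1}(\lambda)\|u\|_\varphi\quad\text{if }\operatorname{supp}\widehat u\subset\{\lambda\le\langle\xi\rangle\le2\lambda\}.\tag{5.2}$$
Indeed, for such $u$ consider the norm of $\mathbf 1(\mu\le\Lambda<2\mu)B_ju$ in $H^{\varphi_*\varrho^{-m_j-1/2}}(\Gamma)$. For $\mu\le4\lambda$ it is $O((\mu/\lambda)^\delta\|u\|_\varphi)$ with some $\delta>0$, by (5.2) and Lemma 7. For $\mu>4\lambda$ it is $O(\mu^{-1}\|u\|_\varphi)$, by Lemma 3. Schur's test over dyadic $\lambda$ and $\mu$ gives (1.4).

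*Assertion (ii).* Up to terms of order at most $m_j-1$, the operator $B_j$ is a combination, with smooth coefficients, of the operators $\gamma\partial_\nu D^\alpha$ with $|\alpha|=m_j-1$. By Lemma 8, $\|B_ju\|\lesssim s^{m_j}\|u\|$ when $\widehat u$ is supported in $s\le\langle\xi\rangle\le s+1$. Summing over such shells by the Cauchy–Schwarz inequality and using (1.5), we obtain (5.2).

*Sufficiency in (iii).* It is enough to prove (5.2) for large $\lambda$ and for the operator $\gamma$ of order zero. Put $H=\sqrt\lambda/2$. Take a Schwartz function $\omega$ with $|\omega|\ge1$ on $[0,1]^n$ and with $\widehat\omega$ supported in the unit ball.

For $k\in\mathbb Z^n$ put $u_k=\omega(Hx-k)u$. Parseval's identity for Fourier series gives
$$\sum_k|\widehat u_k(\xi)|^2\lesssim H^{-n}\int_{|\zeta-\xi|\le H}|\widehat u(\zeta)|^2\,d\zeta.$$
Hence the numbers $c_k=\|\underline\varphi(\langle D\rangle)u_k\|$ satisfy $\sum c_k^2\lesssim\|u\|_\varphi^2$.

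Each $\widehat u_k$ is supported in the shell $\lambda/2\le\langle\xi\rangle\le3\lambda$. The integral of $\underline\varphi^{-2}(\langle\xi\rangle)$ over the part of any line in this shell is $O(\lambda\varphi_*^{-2}(\lambda))$. For a line with $s=\min\langle\xi\rangle\ge\lambda/4$, this follows from (1.6). For smaller $s$, the integral is dominated by the one with $s=\lambda/4$.

By the Cauchy–Schwarz inequality, the $r$-th normal derivative of $u_k$ on any hyperplane therefore has $L_2$ norm at most
$$C(3\lambda)^r\lambda^{1/2}\varphi_*^{-1}(\lambda)\,c_k.$$
In the cube $Hx-k\in[0,1]^n$, the surface $\Gamma$ is a graph of height $O(1/\lambda)$ over a tangent hyperplane. Taylor's series in the normal direction bounds the norm of $\gamma u$ in this cube by $C\lambda^{1/2}\varphi_*^{-1}(\lambda)c_k$. Summing the squares gives (5.2).

*Necessity in (iii).* Since the problem is not of Neumann type, the data in Lemma 5 can be chosen with $\beta(0)\ne0$. Use (4.1) with $b=1$, with $H$ a large multiple of $\sqrt\lambda$, and with $E=[0,t_0]$ for a small $t_0\le1$.

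If $|\xi'-\lambda\xi_0|\le\sqrt\lambda/2$ and $t\in E$, then $\varphi(\langle\xi'\rangle\langle t\rangle)\le\overline\varphi(\lambda\langle t\rangle)$. This bounds the part of (1.6) over $[0,t_0]$. The remaining part is bounded by (1.5). Theorem 2 is proved.

**Proof of Corollary 1.** Suppose the problem is Fredholm. If $\varphi$ is nondecreasing, then $\varphi(s)\le\varphi_*(s)\lesssim\varphi(2s)$ by (2.3). So in both cases $\varphi\asymp\varphi_*\in\mathrm{RO}$, and Lemma 7 gives $\sigma_0(\varphi)>m+1/2$. The converse follows from Theorem 2. Corollary 1 is proved.

**Proof of Theorem 3(iii).** Spaces with RO-varying weights are interpolation spaces between Sobolev spaces [12, Section 2.4.2]. They are therefore invariant under smooth changes of coordinates, and we may assume locally that $\Gamma=\{x_n=0\}$.

Let $0\le i\le m$ and $s=\langle\xi'\rangle$. Condition (1.8) gives
$$\int\xi_n^{2i}\eta^{-2}(\langle\xi\rangle)\,d\xi_n\asymp\int_s^\infty r^{2i}\eta^{-2}(r)\,dr\lesssim s^{2i+1}\varphi_*^{-2}(s).$$
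By the Cauchy–Schwarz inequality, $\gamma D_n^i$ is bounded from $H^\eta$ to $H^{\varphi_*\varrho^{-i-1/2}}$. This gives (1.7).

Conversely, let $m_j=m$, and let $c(x')\ne0$ be the coefficient of $D_n^m$ in $B_j$. Test (1.7) against $g=a(x')e^{i\lambda x_1}$, where $a\not\equiv0$ has small support and $c\,\overline a\ge0$. For $|\xi'-(\lambda,0,\dots,0)|\le1$ and $|\xi_n|\ge C\lambda$ we have $|(B_je^{ix\cdot\xi},g)|\gtrsim|\xi_n|^m$. By duality,
$$\int_{C\lambda}^\infty r^{2m}\eta^{-2}(r)\,dr\lesssim\lambda^{2m+1}\varphi_*^{-2}(\lambda).$$
Since $\varphi_*\in\mathrm{RO}$, this is (1.8). Theorem 3 is proved.

## 6. Examples

**Example 1.** Let $t_j=4^j$, $\sigma>m+1/2$ and $a\in\mathbb R$. Put
$$d(t)=\max_{j\ge1}\big(t_j^{1/4}-|t-t_j|\big)_+,\qquad\varphi(t)=t^\sigma(1+d(t))^{-a}.$$
Since $d$ is Lipschitz, $\varphi\in\mathcal W$. In Definition 2 the $j$-th bump has Poisson measure $O(t_j^{-3/8})$, uniformly in $s$. Hence $\varphi\in\mathrm{MRO}$ and $\varphi_*\asymp\varrho^\sigma$.

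For $a\ne0$ we have $\varphi\notin\mathrm{RO}$. Then $H^\varphi(\Omega)$ is not an interpolation space between Sobolev spaces, by [13] and [8, Theorem 2.2.2].

(a) *If $a\le0$, every elliptic problem is Fredholm on $H^\varphi(\Omega)$.* Indeed, (1.4) follows from the ordinary trace theorem.

(b) *In any domain, the Neumann problem for $\Delta$ is Fredholm on $H^\varphi(\Omega)$ if and only if $a\le3/2$.* For $a\ge0$, the integral of $(1+d)^{2a}$ over the $j$-th bump is comparable to $t_j^{(1+2a)/4}$. Condition (1.5) requires exactly that this be $O(t_j)$.

(c) *In the unit ball, the Dirichlet problem for $\Delta$ is Fredholm on $H^\varphi(\Omega)$ if and only if $a\le5/6$.* For any weight, expansion in spherical harmonics turns the dual form of (1.4) into
$$\int_0^\infty rJ^2_{k+n/2-1}(r)\,\varphi^{-2}(\langle r\rangle)\,dr\lesssim(k+1)\,\varphi_*^{-2}(k+1),\qquad k\ge0.$$
The Bessel functions satisfy $|J_\mu(r)|\lesssim r^{-1/3}$ [11]. They are exponentially small for $r\le0.6\mu$, and $J_\mu(r)\asymp\mu^{-1/3}$ for $r-\mu=o(\mu^{1/3})$ [17, Chapter VIII].

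So the bumps with $t_j<k/2$ are negligible. For $a\ge0$, every other bump contributes $O(t_j^{1/3+(1+2a)/4-2\sigma})$, and this order is attained for $k=t_j$. The condition is therefore $1/3+(1+2a)/4\le1$.

(d) *If $\Gamma$ contains a flat piece and $a>3/4$, the Dirichlet problem for $\Delta$ is not Fredholm on $H^\varphi(\Omega)$.* Test (1.4) against $\omega(x')e^{it_jx_1}$, where $\omega$ is a fixed cutoff on the flat piece. Keep only the frequencies with $|\xi'-(t_j,0,\dots,0)|\le1$ and $|\xi_n|\le t_j^{5/8}/2$. On them $d(\langle\xi\rangle)\asymp t_j^{1/4}$, so (1.4) forces $t_j^{5/8+a/2}\lesssim t_j$.

Thus, for $a=4/5$, the Dirichlet problem is Fredholm in a ball but not in a domain whose boundary has a flat piece.

**Example 2.** Consider a regular problem. If $\varphi=\varrho^s$ and $\eta=\varrho^\sigma$ with $\sigma\ge s$, then (1.8) means $\sigma>m+1/2$. At the critical order take
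$$\eta(t)=t^{m+1/2}\log^a(2t),\qquad\varphi(t)=t^{m+1/2}\log^{a'}(2t),\qquad a'\le a.$$
The problem is Fredholm on $D^{\varphi,\eta}$ if and only if $a>1/2$ and $a'\le a-1/2$.

## 7. Notes and comments

**To Section 1.** For $\varphi\in\mathrm{RO}$, the sufficiency in Corollary 1 is contained in [2, Theorem 1]. Theorem 3 sharpens [12, Theorem 4.32] and [1, Theorem 4.2]. In our notation, both of these require $\sigma_0(\eta)>2q-1/2$.

Denk and Faierman [7] consider parameter-elliptic problems with general Hörmander weights. Their trace operator is transported from Sobolev spaces by an isomorphism, so their boundary conditions have a different meaning from those in (1.1).

Anisotropic weights and the spaces $B_{p,k}$ with $p\ne2$ are not treated here.

**To Sections 2 and 3.** Restrictions of Hörmander spaces to domains, and their traces on hyperplanes, go back to [8, 16]. Lemma 3 is an elementary form of the exterior mass estimates of [6]. Lemma 4 is the usual positive commutator argument, with the dependence on the angle recorded. Step 1 of Theorem 4 uses Sobolev's cone representation. Step 3 adapts the outer-function proof of Szegő's theorem.

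**To Sections 4 and 5.** The operator $K$ comes from the Calderón–Seeley construction. Conditions (1.5) and (1.6) are reverse Jensen inequalities, like Hruščëv's description of $A_\infty$ weights [10]. For the Dirichlet problem, (1.4) is a weighted Fourier restriction inequality of Mizohata–Takeuchi type. For the sphere with radial weights, such inequalities are studied in [4, 5].
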